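\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem*{definition}{Definition}

\title{A short construction of $C$-test words for free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_m$ be a free group of rank $m\ge2$. D.~Lee proved that for each $n\ge2$ there is a word $v_n(x_1,\dots,x_n)$ which vanishes exactly on the $n$-tuples that generate a cyclic subgroup of $F_m$, and whose value on any other $n$-tuple determines that tuple up to conjugacy. We give a short self-contained proof. Its main tool is that, for large $N$, the element $A^NB$ determines the pair $(A,B)$ up to conjugacy among pairs that are not much longer than the root of their first entry. We also recover Lee's solution of a problem of Shpilrain.
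\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F_m$ is the free group with basis $x_1,\dots,x_m$, where $m\ge2$. The aim of this note is to give a short proof of the theorem with which Lee \cite{Lee} settled the following question of Shpilrain \cite{BMS}.

\begin{problem}
Can one find $u_1,u_2\in F_m$ such that two endomorphisms of $F_m$ with non-cyclic images coincide as soon as they agree on $u_1$ and $u_2$?
\end{problem}

Ivanov \cite{Iv} had earlier treated monomorphisms, by means of the notion below. For tuples $X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_n)$ in $F_m$, we write $X\sim Y$ if there is one element $Z\in F_m$ with $Y_i=ZX_iZ^{-1}$ for all $i$.

\begin{definition}
A non-empty word $v(x_1,\dots,x_n)$ is a \emph{$C$-test word} for $F_m$ if $v(X)=v(Y)\ne1$ implies $X\sim Y$.
\end{definition}

Ivanov showed that such words exist for all $n\ge 2$, and Lee showed that they can be made to vanish as rarely as possible.

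\begin{theorem}[Lee]
For each $n\ge2$ there is a $C$-test word $v_n(x_1,\dots,x_n)$ for $F_m$ such that $v_n(X_1,\dots,X_n)=1$ exactly when $\langle X_1,\dots,X_n\rangle$ is cyclic.
\end{theorem}

The proof in \cite{Lee} starts from Ivanov's analysis of a word in two letters and repeats that analysis for an auxiliary word. It then runs a simultaneous induction on $n$, with many cases, in which the values of $v_n$ that are proper powers have to be classified. It also uses Lyndon's theorem on relation modules of one-relator groups. The proof below treats all $n$ at once and uses only textbook facts about free groups and trees.

Here is the construction, which does not depend on $m$. For reduced words $f$ and $g$, put
\begin{equation}\label{star}
f*g=f^Ng,\qquad\text{where } N=50\max(|f|,|g|).
\end{equation}
Define two words in two letters by
\begin{equation}\label{cs}
c(x,y)=x^3y^3x^{-3}y^{-3},\qquad s(x,y)=c*(x^8y)=c(x,y)^{600}x^8y.
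\end{equation}
List the words $c(x_i,x_j)$, $1\le i<j\le n$, as $c_1,\dots,c_q$, and set
\begin{equation}\label{a}
a_0=1,\qquad a_t=s(a_{t-1},c_t)\quad(1\le t\le q),\qquad a=a_q.
\end{equation}
Let $\mathcal B$ be the set of words $waw^{-1}$, where $w$ is a word of length at most $2$ in $x_1^{\pm1},\dots,x_n^{\pm1}$. List the words $b*b'$ with $b,b'\in\mathcal B$ as $g_1,\dots,g_r$, and set
\begin{equation}\label{v}
v_n=\bigl(\cdots((g_1*g_2)*g_3)\cdots\bigr)*g_r.
\end{equation}

Section 2 contains the cancellation arguments. In Section 3 we show that $*$ acts as a pairing function: the value of $f*g$ determines those of $f$ and $g$ up to simultaneous conjugacy, provided $f$ is what we call dominant. We also show that $a$ is dominant. Thus $v_n(X)$ determines each pair $(b(X),b'(X))$ up to conjugacy, and in Section 4 we check that these pairs determine $X$.

The first of Lee's two corollaries is the Theorem with $n=m$, applied to the images of the basis.

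\begin{corollary}
Let $\phi,\psi$ be endomorphisms of $F_m$, where $\psi$ has non-cyclic image. If $\phi(v_m)=\psi(v_m)$, then $\phi$ is $\psi$ followed by conjugation by an element that commutes with $\psi(v_m)$.
\end{corollary}

The second answers the Problem. We prove it in Section 5.

\begin{corollary}
There are $u_1,u_2\in F_m$ such that an endomorphism of $F_m$ with non-cyclic image is determined by its values on $u_1$ and $u_2$.
\end{corollary}

Several ideas come from earlier work, although no result of that work is used. It was Ivanov's idea \cite{Iv} that a commutator of powers bounds the lengths of its arguments, and that high powers of it can be recognized inside a word; Lemma~\ref{comm} is a variant of his length estimate. Lemma~\ref{unique} is akin to Bogopolski's description \cite{Bo} of the solutions of $x^ky^l=A^kB^l$, where the exponents depend on $A$ and $B$. The passage from pairs to tuples in Lemma~\ref{glue} is close to an argument of Bogopolski and Ventura \cite[Section 5]{BV}. Finite families of words, one of which has a well-controlled axis on any given non-commuting pair, are constructed in \cite{CGN} and \cite{KS} for more general groups. Lemma~\ref{dominant} provides a single word for all non-cyclic $n$-tuples in a free group.

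\section{Preliminary Lemmas}

We first fix notation and recall some standard facts (see \cite[Chapter I]{LS} and \cite[I.6]{Se}). Elements of $F_m$ are identified with reduced words, $|A|$ is the length of $A$, and $\equiv$ denotes letter-by-letter equality. The group acts freely on the left on its Cayley tree, whose metric we denote by $d$.

An element $A\ne1$ translates a line $\ell_A$, its \emph{axis}, by a distance $\|A\|$, and
\begin{equation}\label{disp}
d(p,Ap)=\|A\|+2d(p,\ell_A)\qquad\text{for every vertex }p.
\end{equation}
If $A\equiv UA_0U^{-1}$ with $A_0$ cyclically reduced, then $\|A\|=|A_0|$, and the segment from $U$ to $AU=UA_0$ lies on $\ell_A$. The centralizer of $A$ is generated by an element $R$ with $A=R^k$, $k>0$. We call $R$ the \emph{root} of $A$ and put
\[
\rho(A)=\|R\|,\qquad \rho(1)=\|1\|=0.
\]
Non-trivial commuting elements have the same axis and the same value of $\rho$. Two elements that do not commute form a basis of the subgroup they generate. No non-trivial element is conjugate to its inverse. We shall also use the following two forms of periodicity.

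\smallskip
\noindent\textbf{(P1)} \emph{If $\ell_A$ and $\ell_B$ share a segment of length $\|A\|+\|B\|$, then $A$ and $B$ commute.} Indeed, after inverting $B$ if necessary, both translate along the segment in the same direction. Then $AB$ and $BA$ agree on its initial vertex, so they are equal.

\smallskip
\noindent\textbf{(P2)} \emph{If $R\neq1$ is cyclically reduced, and both $U$ and $U^{-1}$ are subwords of a positive power of $R$, then $|U|<|R|$.} Otherwise a subword of $U$ of length $|R|$ and its inverse would both be cyclic permutations of $R$, giving $R\sim R^{-1}$.

\smallskip
We measure the size of a tuple by the conjugacy invariant
\[
L(X_1,\dots,X_n)=\min_p\,\max_i\, d(p,X_ip),
\]
where $p$ runs over the vertices. Note that $L(X)\ge\|X_i\|\ge\rho(X_i)$ for each $i$.

\begin{lemma}\label{axis}
Let $K\ge1$ and $N\ge50K$ be integers. Suppose that $A\ne1$ and $L(A,B)\le K\rho(A)$, and put $V=A^NB$. Then:
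\begin{enumerate}
\item[(i)] $\bigl|\,\|V\|-N\|A\|\,\bigr|\le8K\rho(A)$ and $\|V\|\ge40\|A\|$;
\item[(ii)] $\ell_V$ and $\ell_A$ share a segment of length at least $\frac34\|V\|$, along which $V$ and $A$ translate in the same direction;
\item[(iii)] $\rho(V)\ge\rho(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=K\rho(A)$, and take a vertex that both $A$ and $B$ move by at most $h$. By \eqref{disp} it lies within $h/2$ of $\ell_A$, so some vertex of $\ell_A$ is moved at most $2h$ by $B$. After conjugating, we may assume that this last vertex is $1$. Then $A$ is cyclically reduced, and
\[
|A|\le h,\qquad |B|\le2h,\qquad N|A|\ge50h.
\]
The reduced form of $V$ is $PQ$, where $P$ is a prefix of $A^N$ with $|P|\ge N|A|-2h$, and $Q$ is a suffix of $B$. Write $PQ\equiv UV_0U^{-1}$ with $V_0$ cyclically reduced.

We have $|U|<3h$. For otherwise $|U|\ge|A|+|Q|$, and the final $U^{-1}$ covers the subword $E$ formed by the last $|A|$ letters of $P$. The initial $U$ contains $E^{-1}$ and lies to the left of $E$, hence inside $P$. This contradicts (P2).

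Let $J$ be the segment from $1$ to $P$ with $|U|$ edges removed at each end. It lies on $\ell_A$ and within the segment from $U$ to $UV_0$, so $A$ and $V$ translate along it in the same direction. Its length satisfies
\[
N|A|-8h\le|J|\le\|V\|\le N|A|+2h.
\]
Hence $\|V\|\ge40h$ and $|J|\ge\|V\|-10h\ge\frac34\|V\|$, and (i) and (ii) follow.

If $V$ is its own root, (iii) follows from (i). Otherwise the root $R$ of $V$ satisfies $\|R\|+\|A\|\le(\frac12+\frac1{40})\|V\|\le|J|$. By (P1) it commutes with $A$, so $\rho(V)=\rho(A)$.
\end{proof}

\begin{lemma}\label{unique}
Suppose that $(A,B)$ and $(A',B')$ both satisfy the hypotheses of Lemma~\ref{axis}, with the same $K$ and $N$. If $A^NB\sim (A')^NB'$, then $(A,B)\sim(A',B')$.
\end{lemma}

\begin{proof}
After conjugating $(A',B')$, we have $A^NB=(A')^NB'=V$. Let $J$ and $J'$ be the segments of $\ell_V$ that Lemma~\ref{axis}(ii) gives for the two pairs. Conjugating $(A',B')$ by a power of $V$ preserves the equation and shifts $J'$ by a multiple of $\|V\|$. So we may assume that the midpoints of $J$ and $J'$ are at most $\frac12\|V\|$ apart. Then
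\[
|J\cap J'|\ge\tfrac14\|V\|\ge\|A\|+\|A'\|,
\]
and $A$ commutes with $A'$ by (P1). As they translate in the same direction, they have the same root $R$, say $A=R^k$ and $A'=R^{k'}$ with $k,k'>0$. Lemma~\ref{axis}(i) gives $N|k-k'|\,\|R\|\le16K\|R\|$, which forces $k=k'$. Thus $A=A'$, and then $B=B'$.
\end{proof}

\begin{lemma}\label{comm}
If $A$ and $B$ do not commute, then $C=c(A,B)$ satisfies $L(A,B)\le\rho(C)$ and $\|C\|<8\rho(C)$.
\end{lemma}

\begin{proof}
Exchanging $A$ and $B$ inverts $C$, so we may assume $\|A\|\ge\|B\|$. Let $\delta=d(\ell_A,\ell_B)$, and let $I$ be the set of points of $\ell_A$ nearest to $\ell_B$. It is a point or a segment, and $|I|<2\|A\|$ by (P1). A vertex of $I$ shows, by \eqref{disp}, that $L(A,B)\le\|A\|+2\delta$.

The lines $A^3\ell_B$ and $\ell_B$ project onto the subsets $A^3I$ and $I$ of $\ell_A$, which are more than $\|A\|$ apart. So these lines are disjoint, and the label $U$ of the shortest path from the first to the second satisfies
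\[
|U|>\|A\|+2\delta\ge L(A,B).
\]
The two lines are the axes of $A^3B^3A^{-3}$ and $B^{-3}$. Conjugate so that the path starts at $1$. Then $A^3B^3A^{-3}=G$ and $B^{-3}=UHU^{-1}$, where $G$ and $H$ are cyclically reduced of length $3\|B\|$. The path has no edge on either axis, so the word $GUHU^{-1}$, which represents $C$, is cyclically reduced. Applying (P2) to its root gives $|U|<\rho(C)$. Hence $L(A,B)\le\rho(C)$ and $\|C\|=6\|B\|+2|U|<8\rho(C)$.
\end{proof}

\section{Dominant words}

Call a tuple \emph{non-cyclic} if it generates a non-cyclic subgroup, that is, if two of its entries do not commute.

\begin{definition}
A word $f(x_1,\dots,x_n)$ is \emph{dominant} if $\rho(f(X))\ge L(X)$ for every non-cyclic $n$-tuple $X$.
\end{definition}

A dominant word does not vanish on any non-cyclic tuple, and its conjugates are dominant. Lemma~\ref{comm} shows that $c$ is a dominant word in two letters.

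\begin{lemma}\label{pair}
Let $f$ be a dominant word and $g$ any word in $x_1,\dots,x_n$. Then $f*g$ is dominant. If $X$ and $Y$ are non-cyclic and $(f*g)(X)\sim(f*g)(Y)$, then $(f(X),g(X))\sim(f(Y),g(Y))$.
\end{lemma}

\begin{proof}
Put $K=\max(|f|,|g|)$. For non-cyclic $X$, the triangle inequality gives
\begin{equation}\label{bounded}
L(f(X),g(X))\le K\,L(X)\le K\rho(f(X)).
\end{equation}
So $\rho((f*g)(X))\ge\rho(f(X))\ge L(X)$ by Lemma~\ref{axis}(iii). The second assertion is Lemma~\ref{unique}.
\end{proof}

\begin{lemma}\label{dominant}
The word $a$ defined in \eqref{a} is dominant.
\end{lemma}

\begin{proof}
We begin with a property of the word $s$.

\begin{claim}
If $P\in F_m$ and $C$ is a value of $c$, then $\rho(s(P,C))\ge\max(\rho(P),\rho(C))$.
\end{claim}

By Lemma~\ref{pair}, $s$ is a dominant word in two letters. This proves the Claim when $P$ and $C$ do not commute. When they commute, $s(P,C)=P^8C$, and the case $C=1$ is clear. If $C\ne1$ has root $R$, then $P=R^j$ for some integer $j$, and $C=R^k$ with $0<k<8$ by Lemma~\ref{comm}. So $P^8C=R^{8j+k}\ne1$, whence $\rho(P^8C)=\|R\|$. The Claim follows.

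Now let $X$ be non-cyclic, and put $\lambda=\rho(a(X))$. The Claim and \eqref{a} give $\lambda\ge\rho(c_t(X))$ for all $t$. By Lemma~\ref{comm},
\begin{equation}\label{pairs}
L(X_i,X_j)\le\lambda\qquad\text{whenever $X_i$ and $X_j$ do not commute.}
\end{equation}
Let $\Gamma_i$ be the set of vertices that $X_i$ moves by at most $\lambda$. If $X_i=1$, it consists of all vertices. If $X_i\ne1$, then $X_i$ fails to commute with some $X_j$, because its centralizer is cyclic. Hence $\|X_i\|\le\lambda$, and by \eqref{disp}, $\Gamma_i$ is the vertex set of a subtree containing the axis of $X_i$.

Any two of the $\Gamma_i$ meet: for entries that do not commute this is \eqref{pairs}, and non-trivial commuting entries have the same axis. Finitely many subtrees of a tree that meet pairwise have a common vertex \cite[I.6.5]{Se}. Therefore $L(X)\le\lambda$.
\end{proof}

\section{Proof of the Theorem}

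One more lemma is needed, to pass from pairs to $n$-tuples.

\begin{lemma}\label{glue}
Let $X$ and $Y$ be $n$-tuples, with $X$ non-cyclic. If $(b(X),b'(X))\sim(b(Y),b'(Y))$ for all $b,b'\in\mathcal B$, then $X\sim Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{dominant}, $a(X)\ne1$. For $b\in\mathcal B$, the set
\[
T(b)=\{Z\in F_m: b(Y)=Z\,b(X)\,Z^{-1}\}
\]
is a left coset of the centralizer of $b(X)$, which is a cyclic group. By hypothesis any two of these cosets meet.

Let $R$ be the root of $a(X)$, and choose $k$ such that $X_k$ does not commute with $R$. For $j=0,1,2$ put
\[
b_j=x_k^jax_k^{-j}\in\mathcal B,\qquad R_j=X_k^jRX_k^{-j}.
\]
The centralizer of $b_j(X)$ is $\langle R_j\rangle$. Since $R,X_k$ is a basis of $\langle R,X_k\rangle$, the elements $R_0,R_1,R_2$ form a basis of $\langle R_0,R_1,R_2\rangle$.

Choose $Z_{ij}\in T(b_i)\cap T(b_j)$. In the identity
\[
(Z_{20}^{-1}Z_{01})(Z_{01}^{-1}Z_{12})(Z_{12}^{-1}Z_{20})=1
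\]
the three factors lie in $\langle R_0\rangle$, $\langle R_1\rangle$, $\langle R_2\rangle$ respectively, so each is trivial. After replacing $Y$ by $Z_{01}^{-1}YZ_{01}$, we therefore have $T(b_j)=\langle R_j\rangle$ for $j=0,1,2$.

Now take any $b\in\mathcal B$. The coset $T(b)$ contains elements $R_0^{\alpha}$, $R_1^{\beta}$ and $R_2^{\gamma}$. So $R_0^{-\alpha}R_1^{\beta}$ and $R_0^{-\alpha}R_2^{\gamma}$ lie in one cyclic group and commute. This is impossible if $\alpha,\beta,\gamma$ are all non-zero. Hence $1\in T(b)$, that is, $b(X)=b(Y)$.

For each $i$, apply this to the words $b_0$, $b_1$, $x_ib_0x_i^{-1}$ and $x_ib_1x_i^{-1}$ of $\mathcal B$. It shows that $X_i^{-1}Y_i$ commutes with $b_0(X)$ and $b_1(X)$. So $X_i^{-1}Y_i\in\langle R_0\rangle\cap\langle R_1\rangle=1$, and $X=Y$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Put $f_1=g_1$ and $f_j=f_{j-1}*g_j$, so that $v_n=f_r$. The words of $\mathcal B$ are dominant by Lemma~\ref{dominant}, and hence so are all $g_j$ and $f_j$ by Lemma~\ref{pair}. In particular $v_n(X)\ne1$ for non-cyclic $X$, and $v_n$ is non-empty. On the other hand, $v_n$ is a product of conjugates of the commutators $c_t^{\pm1}$, so $v_n(X)=1$ when $\langle X_1,\dots,X_n\rangle$ is cyclic.

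Suppose that $v_n(X)=v_n(Y)\ne1$. Then $X$ and $Y$ are non-cyclic. By Lemma~\ref{pair}, for $j\ge2$ the relation $f_j(X)\sim f_j(Y)$ implies both $f_{j-1}(X)\sim f_{j-1}(Y)$ and $g_j(X)\sim g_j(Y)$. Descending from $j=r$, we get $g_j(X)\sim g_j(Y)$ for every $j$. The $g_j$ are the words $b*b'$, so Lemma~\ref{pair} gives $(b(X),b'(X))\sim(b(Y),b'(Y))$ for all $b,b'\in\mathcal B$. By Lemma~\ref{glue}, $X\sim Y$.
\end{proof}

\section{Proof of Corollary 2}

Define $e_0=1$ and $e_i=(x_iv_mx_i^{-1})*e_{i-1}$ for $1\le i\le m$, and take $u_1=v_m$, $u_2=e_m$. Let $\psi$ have non-cyclic image, and let $\phi$ agree with $\psi$ on $u_1$ and $u_2$. By Corollary 1, $\phi$ is $\psi$ followed by conjugation by some $Z$, and $Z$ commutes with both $\psi(u_1)$ and $\psi(u_2)$. So $Z=1$ will follow once we show that these two elements do not commute.

Write $X_i=\psi(x_i)$, $V=\psi(v_m)\ne1$, $V_i=X_iVX_i^{-1}$ and $E_i=\psi(e_i)$. Then $E_i=V_i^{N_i}E_{i-1}$, with $N_i$ given by \eqref{star}. Since $x_iv_mx_i^{-1}$ is dominant, \eqref{bounded} shows that Lemma~\ref{axis} applies to this product.

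Suppose that $E_i$ commutes with $V$, where $i\ge1$. Then the axis of $E_i$ is $\ell_V$, and it shares with $\ell_{V_i}$ a segment of length at least $30\|V_i\|=30\|V\|$. By (P1), $V_i$ commutes with $V$. As $V_i$ is conjugate to $V$, we get $V_i=V$. Thus $X_i$ and $E_{i-1}$ both commute with $V$.

Consequently, if $E_m$ commuted with $V$, then so would all of $X_m,\dots,X_1$, and the image of $\psi$ would be cyclic. This contradiction proves Corollary 2. \qed

\end{document}
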